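\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\title{N\'eron--Severi groups of cyclic quotients of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\sigma$ be an automorphism of finite order $n$ of a K3 surface $X$, in any characteristic $p$, such that $X/\langle\sigma\rangle$ is birational to a K3 surface $Y$. We describe the maps induced in cohomology by the quotient, also when $p$ divides $n$. We prove that the abstract lattices $\NS(X)$ and $\NS(Y)$ determine each other if the Picard number $\rho$ is minimal, and we find all the triples $(n,p,\rho)$ for which one of them determines the other. For $n=3$ and $p=0$ this happens only if $\rho=13$, whereas for $n=p=3$ the lattice $\NS(X)$ determines $\NS(Y)$ for every $\rho$. The statement in minimal Picard number is false for a non cyclic group of order 16.
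\end{abstract}
\maketitle

\section{Introduction}

A symplectic automorphism $\sigma$ of order $n>1$ on a complex K3 surface $X$ produces a second K3 surface $Y$, the minimal resolution of $X/\langle\sigma\rangle$. Nikulin \cite{N1} proved that $n\leq 8$ and that the action of $\langle\sigma\rangle$ on $\Lambda:=U^{3}\oplus E_8^{2}\simeq H^2(X,\Z)$ depends only on $n$. The invariant lattices $L_n$ were computed in \cite{Mo}, \cite{GS2}, \cite{GS3}, see also \cite[Section 10.3]{Ha}. We list them with their scaled duals $P_n:=L_n^\vee(n)$ and with the least Picard number $\rho_n=23-\rk L_n$ of a projective $X$:
\[
\begin{array}{c|l|l|c}
n&L_n&P_n&\rho_n\\ \hline
2&U^3\oplus E_8(2)&U(2)^3\oplus E_8&9\\
3&U\oplus U(3)^2\oplus A_2^2&U(3)\oplus U^2\oplus A_2^2&13\\
4&U\oplus U(4)^2\oplus\langle-2\rangle^2&U(4)\oplus U^2\oplus\langle-2\rangle^2&15\\
5,6&U\oplus U(n)^2&U(n)\oplus U^2&17\\
7&U(7)\oplus\left[\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right]&U\oplus\left[\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right]&19\\
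8&U(8)\oplus\langle2\rangle\oplus\langle4\rangle&U\oplus\langle4\rangle\oplus\langle2\rangle&19
\end{array}
\]

Garbagnati and Prieto Monta\~nez \cite[Theorem B]{GP} proved that $\NS(X)$ and $\NS(Y)$ determine each other if $n=3$ and $\rho(X)=13$. The corresponding result for involutions is in \cite{vGS}, \cite{GS1}. Piroddi later matched the families of the surfaces $X$ and $Y$ for $n=4$ and for the group $(\Z/2\Z)^2$, see \cite{P1}, \cite{P2}. These results concern complex surfaces of minimal Picard number. Some families of higher Picard number are studied in \cite{G}.

Our purpose is to settle the problem for every order, Picard number and characteristic. Let $X$ be a projective K3 surface over an algebraically closed field $k$ of characteristic $p\geq0$, and let $\sigma$ be an automorphism of order $n>1$. We call $(X,\sigma)$ an \emph{admissible pair} if $X/\langle\sigma\rangle$ is birational to a K3 surface $Y$. If $p\nmid n$ this means that $\sigma$ is symplectic. If $p\mid n$ it is a stronger condition. For $n=p$ it was studied by Dolgachev and Keum \cite{DK} and by Matsumoto, who found the singularities of the quotient \cite{Ma1} and proved that $X$ and $Y$ have the same finite height \cite[Theorem 1.3]{Ma2}.

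As in \cite{vGS} and \cite{GP}, the first step is to understand the quotient map $\pi:X\dashrightarrow Y$ in cohomology. For each prime $\ell$, including $\ell=p$, we put $H_\ell(X):=\varprojlim H^2_{\mathrm{fl}}(X,\mu_{\ell^m})$. We write $M\subset\NS(Y)$ for the primitive closure of the lattice spanned by the exceptional curves, and $h$ for the height of $X$ when $p>0$. The following is proved in Proposition \ref{prop:height}, Theorems \ref{thm:action} and \ref{thm:maps}, and Corollary \ref{cor:sharp}.

\medskip
\noindent{\bf Theorem A} {\it Let $(X,\sigma)$ be an admissible pair of order $n$. If $p\mid n$, then $h$ is finite and $(n,p,h)$ is one of
\[(2,2,1),\ (2,2,2),\ (2,2,3),\ (3,3,1),\ (4,2,1),\ (5,5,1),\ (6,2,1),\ (6,3,1).\]
Whenever $X$ is not supersingular, $n\leq8$, $\rho(X)=\rho(Y)\geq\rho_n$ and
\[\pi^*H_\ell(Y)=H_\ell(X)^{\sigma^*},\qquad \pi_*H_\ell(X)=M^\perp\subset H_\ell(Y)\]
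for every $\ell$. For $\ell\neq p$ these two lattices are $L_n\otimes\Z_\ell$ and $P_n\otimes\Z_\ell$. For $\ell=p$ one has to remove $h$ summands $U$ from the first and $h$ summands $U(n)$ from the second.}
\medskip

Over $\C$ the two equalities go back to \cite{N1}, see also \cite{W}, and we adapt that argument to flat cohomology. What is new is the case $\ell=p\mid n$, where the lattice $M$ differs from the complex one.

We say that $\NS(X)$ \emph{determines} $\NS(Y)$ for $(n,p,\rho)$ if the following holds: any two admissible pairs of order $n$ and Picard number $\rho$, over algebraically closed fields of characteristic $p$, with $\NS(X_1)\simeq\NS(X_2)$ satisfy $\NS(Y_1)\simeq\NS(Y_2)$. The isometries need not respect the automorphisms or any marking. If $n=p=2$, we compare only surfaces of the same height. The converse notion is defined in the same way. Our main result is proved in Section \ref{sec:relations}.

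\medskip
\noindent{\bf Theorem B} {\it Admissible pairs of order $n$ and Picard number $\rho\leq20$ exist in characteristic $p$ if and only if $2\leq n\leq8$, $(n,p)\neq(7,7),(8,2)$ and $\rho\geq\rho_n$. For these triples:

{\rm(1)} $\NS(X)$ determines $\NS(Y)$ if and only if one of the following holds:
\[\rho=\rho_n;\qquad n\in\{7,8\};\qquad (n,p)\in\{(3,3),(4,2),(5,5)\};\qquad(n,p,\rho)=(2,2,20).\]

{\rm(2)} $\NS(Y)$ determines $\NS(X)$ if and only if one of the following holds:
\[\rho=\rho_n;\qquad n=p=5;\qquad n\text{ is a power of $p$ and }\rho=20.\]}

In particular, over $\C$ the hypothesis $\rho=13$ in \cite{GP} cannot be replaced by any other Picard number, while in characteristic 3 one implication holds without it.

In Section \ref{sec:quotient} we study the quotient surface, in Section \ref{sec:action} the action in cohomology, and in Section \ref{sec:families} we construct admissible pairs with prescribed lattices.

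Section \ref{sec:examples} contains explicit formulas for prime $n$. It also treats the remaining case $\rho=22$, where $\NS(X)\simeq\NS(Y)$. Finally we show there that the statement for minimal Picard number does not extend to all finite symplectic groups, even over $\C$. We do not classify the non cyclic groups for which it holds.

\medskip
{\bf Notation:} Lattices and sublattices, over $\Z$ or $\Z_\ell$, are even and non degenerate. Root lattices are negative definite and $U$ is the hyperbolic plane. We write $L^\vee$ for the dual of $L$, and $L(n)$ for $L$ with its form multiplied by $n$. The length of $L$ is the least number of generators of $L^\vee/L$. If $p>0$, then $W=W(k)$ is the ring of Witt vectors.

\section{The quotient surface}\label{sec:quotient}

In this section we introduce the lattices and the maps which replace singular cohomology, and we characterize the admissible pairs of finite height.

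\subsection{The lattices $H_\ell(X)$}
We use two results of \cite{N2}.

\begin{itemize}
\item[(L1)] An isometry between primitive sublattices of a unimodular $\Z_\ell$-lattice extends to the whole lattice (Corollary 1.9.3 and Theorem 1.9.5). So the isometry classes of such a sublattice and of its orthogonal complement determine each other.
\item[(L2)] An indefinite lattice of rank $r\geq3$ is unique in its genus if, for each $\ell$, either its length at $\ell$ is at most $r-2$, or its discriminant form has the one of some $U(\ell^j)$, $j\geq1$, as a summand (Theorem 1.13.2). This applies to every $L_n$.
\end{itemize}

By the Kummer sequence, $\NS(X)\otimes\Z_\ell$ is primitive in $H_\ell(X)$. If $\ell\neq p$, then $H_\ell(X)\simeq\Lambda\otimes\Z_\ell$, because $X$ lifts to characteristic zero \cite{De}. If $X$ has finite height $h$, then $H_p(X)=H^2_{\cris}(X/W)^{F=p}$ and there is a decomposition by slopes
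\begin{equation}\label{eq:slopes}
H^2_{\cris}(X/W)=D\oplus(H_p(X)\otimes W)\oplus D^\vee,\qquad D\simeq H^2(X,W\cO_X),
\end{equation}
see \cite[II.5, II.7.2]{Il}. Here $D$ and $D^\vee$ are isotropic of rank $h$, dual to each other and orthogonal to $H_p(X)$. Hence $H_p(X)$ is unimodular of rank $22-2h$. The next lemma is well known.

\begin{lemma}\label{lem:Hp}
If $h$ is finite, then $H_p(X)\oplus U^h\simeq\Lambda\otimes\Z_p$, and $\NS(X)\otimes k\to H^1(X,\Omega^1_X)$ is injective.
\end{lemma}
\begin{proof}
Choose a projective lift of $X$ over a finite extension of $W$. Let $V\simeq\Lambda\otimes\Z_p$ be the lattice $H_p$ of its geometric generic fiber.

We first check that $H_p(X)$ is even for $p=2$. By \cite[Theorems 1.8 and 14.5]{BMS}, the second $A_{\inf}$-cohomology of the lift is free, specializes to $H^2_{\cris}(X/W)$, and becomes a scalar extension of $V$ after inverting an element which is non zero in the domain $A_{\inf}/2$. These comparisons respect cup products. So the pairing is alternating modulo 2 on $H^2_{\cris}(X/W)$, as it is on $V$.

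The Galois group acts on $\det V$ by a crystalline character of finite order. This character is unramified, hence trivial. By the crystalline comparison theorem, the Frobenius invariant line in $\det(H^2_{\cris}(X/W)(1))\otimes\Q$ has discriminant $\det\Lambda=-1$ modulo squares. By \eqref{eq:slopes} this discriminant is $(-1)^h\det H_p(X)$. Even unimodular $\Z_p$-lattices are classified by rank and determinant, and the first claim follows.

Finally $\NS(X)\otimes k\subset H_p(X)\otimes k\subset \mathrm{Fil}^1H^2_{\mathrm{dR}}(X)$. The middle space is non degenerate, so it meets the radical $\mathrm{Fil}^2$ of $\mathrm{Fil}^1$ trivially.
\end{proof}

\subsection{The surface $Y$ and the quotient map}
Let $G=\langle\sigma\rangle$ have order $n$, and let $Y$ be the minimal resolution of $X/G$. Let $Y^\circ\subset Y$ be the smooth locus of $X/G$ and $X^\circ\subset X$ its inverse image. Choose a sequence of blow ups $\beta:\widetilde X\to X$, away from $X^\circ$, such that $\varphi:=\pi\circ\beta$ is a morphism. We obtain adjoint maps $\pi^*:=\beta_*\varphi^*$ and $\pi_*:=\varphi_*\beta^*$ in \'etale and crystalline cohomology. With rational coefficients,
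\begin{equation}\label{eq:push}
\begin{gathered}
\pi^*M=0,\qquad \pi^*\pi_*=\textstyle\sum_{g\in G}g^*,\\
\varphi^*y=\beta^*\pi^*y\quad\text{and}\quad\pi_*\pi^*y=ny\quad\text{for }y\in M^\perp.
\end{gathered}
\end{equation}
Indeed $X\to X/G$ is finite, so a curve is contracted by $\beta$ exactly when it is contracted in $X/G$. This gives the first and third formulas, and the fourth follows. The correspondence $\pi^*\pi_*$ is supported on $X\times_{X/G}X$ and contains the graph of each $g$ with multiplicity one, which gives the second.

\begin{lemma}\label{lem:etale}
If $Y$ has a non zero regular $2$-form, then $K_Y=0$ and $X^\circ\to Y^\circ$ is \'etale. In particular, $Y$ is a K3 surface if $(X,\sigma)$ is admissible.
\end{lemma}
\begin{proof}
The pullback of the form is non zero, since $\pi$ is separable. It is regular on $X^\circ$, hence on $X$, so it vanishes nowhere. Thus $X^\circ\to Y^\circ$ is \'etale and the divisor of the form is exceptional. By minimality this effective divisor meets each exceptional curve non negatively, so it is zero.
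\end{proof}

\begin{lemma}\label{lem:kernel}
Let $(X,\sigma)$ be admissible. For every prime $\ell$, the kernel of $H^2_{\mathrm{fl}}(Y,\mu_{\ell^\infty})\to H^2_{\mathrm{fl}}(X^\circ,\mu_{\ell^\infty})$ is $M\otimes\Q_\ell/\Z_\ell$.
\end{lemma}
\begin{proof}
We have $\cO(X^\circ)^*=k^*$, and $\Pic(X^\circ)=\Pic(X)$ is torsion free. So $H^1_{\mathrm{fl}}(X^\circ,\mu_{\ell^\infty})=0$. The group $H^0(X^\circ,\mu_{\ell^\infty})$ is $\Q_\ell/\Z_\ell$ for $\ell\neq p$ and $0$ for $\ell=p$. Since $G$ is cyclic, $H^2(G,\Q_\ell/\Z_\ell)=0$. By the Hochschild--Serre spectral sequence, the pullback from $Y^\circ$ to $X^\circ$ is injective on $H^2_{\mathrm{fl}}(-,\mu_{\ell^\infty})$.

The Brauer group of $Y$ injects in the one of $Y^\circ$, and $\Pic(Y^\circ)$ is the quotient of $\Pic(Y)$ by the exceptional curves. By the Kummer sequence, the restriction from $Y$ to $Y^\circ$ has kernel $M\otimes\Q_\ell/\Z_\ell$.
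\end{proof}

\subsection{The height of $X$ and of $Y$}

\begin{proposition}\label{prop:height}
Let $p>0$.

{\rm(a)} If $(X,\sigma)$ is admissible, then $X$ and $Y$ have the same height and $\sigma^*$ is trivial on $H^2(X,W\cO_X)$. If moreover $p\mid n$, the height is finite.

{\rm(b)} If $X$ has finite height and $\sigma^*$ is trivial on $H^2(X,W\cO_X)$, then $(X,\sigma)$ is admissible.
\end{proposition}
\begin{proof}
(a) The sum over $G$ maps the direct image of $W_m\cO_X$ to $W_m\cO_{X/G}$. It is surjective on $Y^\circ$, where the cover is \'etale. So its cokernel has finite support and it is surjective on $H^2$. The singularities of $X/G$ are rational double points, hence $H^2(X/G,W_m\cO)=H^2(Y,W_m\cO_Y)$. Source and target both have length $m$. We obtain an isomorphism
\begin{equation}\label{eq:trace}
\mathrm{Tr}:H^2(X,W\cO_X)\to H^2(Y,W\cO_Y),\qquad \mathrm{Tr}\circ\sigma^*=\mathrm{Tr},\qquad\mathrm{Tr}\circ\pi^*=n,
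\end{equation}
which commutes with $F$ and $V$. This proves the first assertion.

Suppose that $p\mid n$ and that $Y$ is supersingular. By \cite[II.7.2]{Il}, $H^2(Y,W\cO_Y)$ is killed by $p$, the differential $d$ maps it onto $H^2(Y,W\Omega^1_Y)$, and $H^2_{\mathrm{fl}}(Y,\mu_p)$ is infinite. By \eqref{eq:trace}, $\varphi^*$ vanishes on $H^2(Y,W\cO_Y)$, and therefore on $H^2(Y,W\Omega_Y^1)$. For $S=Y,\widetilde X$ there is a functorial exact sequence
\[0\to H_p(S)/p\to H^2_{\mathrm{fl}}(S,\mu_p)\to H^2(S,W\Omega^1_S),\]
because $H^3_{\mathrm{fl}}(S,\Z_p(1))$ is the kernel of $1-F$ on the last group \cite[II.5]{Il}. So $\varphi^*$ has finite image on $H^2_{\mathrm{fl}}(Y,\mu_p)\subset H^2_{\mathrm{fl}}(Y,\mu_{p^\infty})$. Its kernel is finite by Lemma \ref{lem:kernel}, a contradiction.

(b) By \eqref{eq:push}, $\pi_*$ is injective on $D\otimes\Q$. So $H^2_{\cris}(Y/W)$ has a slope smaller than 1, and $H^2(Y,\cO_Y)\neq0$. By Serre duality and Lemma \ref{lem:etale}, $K_Y=0$. As $b_1(Y)=0$, the surface $Y$ is K3 or Enriques. On an Enriques surface all the slopes of $H^2_{\cris}$ are 1.
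\end{proof}

\section{The action in cohomology}\label{sec:action}

In this section $(X,\sigma)$ is admissible and $X$ is not supersingular. We first identify the invariant lattice
\[I_\ell:=H_\ell(X)^{\sigma^*},\]
and then we compute the images of $\pi^*$ and $\pi_*$. We write $\Omega$ for the orthogonal complement of $\NS(X)^{\sigma^*}$ in $\NS(X)$.

\subsection{The invariant lattice $I_\ell$ and the lattice $\Omega$}
The following proposition is due to Nikulin for $p=0$; for odd $p$ compare \cite{J}. We need it for $p=2$ as well. The deformation argument is modelled on \cite[Section 1]{A1}.

\begin{proposition}\label{prop:algebraic}
For every $\ell$, the orthogonal complement of $I_\ell$ in $H_\ell(X)$ is $\Omega\otimes\Z_\ell$.
\end{proposition}
\begin{proof}
Let $p>0$. By the Lefschetz formula, $1-\sigma^*$ has the same rank $r$ on \'etale and crystalline $H^2$. It suffices to show that $\rk\Omega\geq r$.

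Spread $(X,\sigma)$ out to a family of constant height over a smooth connected $\overline{\mathbb F}_p$-variety. The Cartier module of the formal Brauer group of $X$ is $H^2(X,W\cO_X)$, see \cite{AM}. So $\sigma$ acts trivially on the relative formal Brauer group $\Phi$ at the generic point, and hence everywhere.

Let $X_0$ be a closed fiber, defined together with $\sigma$ over $\mathbb F_s$. The characteristic polynomial of Frobenius on $(1-\sigma^*)H^2(X_0)$ is rational, and it is the same in \'etale and crystalline cohomology \cite{KM}. Since $\sigma^*$ is trivial on $D\oplus D^\vee$, all its roots $\alpha$ have slope 1. Thus $\alpha/s$ is an algebraic integer whose conjugates have absolute value 1, that is, a root of unity. The Tate conjecture holds for K3 surfaces over finite fields (\cite{MP}, \cite{KMP}, \cite{IIK}). So $(1-\sigma^*)\Pic(X_0)$ has rank $r$.

Let $(R,\mathfrak m)$ be the completed local ring of the base at this point, and $X_j$ the family over $R/\mathfrak m^{j+1}$. There is an equivariant exact sequence
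\[0\to\Pic(X_j)\to\Pic(X_0)\to H^2(X_0,1+\mathfrak m\cO_{X_j})=\Phi(R/\mathfrak m^{j+1}).\]
The action on the last group is trivial. Hence the classes in $(1-\sigma^*)\Pic(X_0)$ extend uniquely to every $X_j$, and so to the family over $R$. They give $r$ independent classes in $\Omega$.
\end{proof}

\begin{theorem}\label{thm:action}
We have $n\leq8$ and $\rho(X)\geq\rho_n$. Moreover $I_\ell\simeq L_n\otimes\Z_\ell$ for $\ell\neq p$, and $I_p\oplus U^h\simeq L_n\otimes\Z_p$. If $p\mid n$, then $(n,p,h)$ is in the list of Theorem A.
\end{theorem}
\begin{proof}
The lattice $\Omega$ is orthogonal to an invariant ample class. So it is negative definite, has rank at most 19 and contains no vector of square $-2$. By Proposition \ref{prop:algebraic} and unimodularity, $\sigma^*$ is trivial on $\Omega^\vee/\Omega$. It has order $n$ on $\Omega$, because $\operatorname{Aut}(X)$ acts faithfully on $H_\ell(X)$ for $\ell\neq p$, see \cite[Theorem 1.4]{Ke}.

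By Lemma \ref{lem:Hp}, $\Omega\otimes\Z_\ell$ embeds primitively in $\Lambda\otimes\Z_\ell$ for every $\ell$. By the Hasse--Minkowski theorem, $\Omega\otimes\Q$ embeds in $\Lambda\otimes\Q$. By Witt's theorem we can modify $\Lambda$ at finitely many primes, within its genus, so that it contains $\Omega$ primitively. The modified lattice is again isometric to $\Lambda$.

Extend $\sigma^*$ to $\Lambda$ by the identity on $\Omega^\perp$. A finite group of isometries of $\Lambda$ whose coinvariant lattice is negative definite and has no vector of square $-2$ comes from a symplectic action on a complex K3 surface (\cite[Section 4]{N1}, \cite[Section 2]{Ha}). Hence $n\leq8$ and $\Omega^\perp\simeq L_n$. The description of $I_\ell$ now follows from (L1) and Lemma \ref{lem:Hp}.

If $p\mid n$, the unimodular Jordan component of $L_n\otimes\Z_p$ has rank $6,4,2,2,2,1,0$ for $n=2,\dots,8$, and it must contain $U^h$. For $n=3$ it is $U\oplus\langle-2\rangle^2$, which has Witt index 1 modulo 3. This gives the list.
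\end{proof}

By (L1), $I_p$ depends only on $(n,p,h)$. For $p\mid n$ it is read off from the table in the introduction by deleting $U^h$.

\subsection{The maps $\pi^*$ and $\pi_*$}

\begin{theorem}\label{thm:maps}
For every $\ell$, the map $\pi^*$ induces an isomorphism $H_\ell(Y)/(M\otimes\Z_\ell)\to I_\ell$. The map $\pi_*$ is the orthogonal projection of $H_\ell(X)$ onto $I_\ell^\vee$, followed by an isometry of $I_\ell^\vee(n)$ onto $M^\perp\subset H_\ell(Y)$.
\end{theorem}
\begin{proof}
By \eqref{eq:push}, $\pi^*$ takes values in $I_\ell$ and has kernel $M\otimes\Z_\ell$. Let $x\in I_\ell$ and put $y:=\pi_*x/n\in M^\perp\otimes\Q$. Then $\pi^*y=x$, and $\varphi^*y=\beta^*x$ is integral. So the class of $y$ in
\[H_\ell(Y)\otimes\Q_\ell/\Z_\ell\subset H^2_{\mathrm{fl}}(Y,\mu_{\ell^\infty})\]
vanishes on $\widetilde X$, and hence on $X^\circ$. By Lemma \ref{lem:kernel}, $y\in H_\ell(Y)+M\otimes\Q_\ell$. Therefore $x\in\pi^*H_\ell(Y)$.

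Both $H_\ell(X)$ and $H_\ell(Y)$ are unimodular, so the adjoint of this isomorphism is an isomorphism $I_\ell^\vee\to M^\perp$. It multiplies the form by $n$, by \eqref{eq:push}.
\end{proof}

Let $T_\ell(X)$ be the orthogonal complement of $\NS(X)$ in $H_\ell(X)$. By Proposition \ref{prop:algebraic} it is a primitive sublattice of $I_\ell$. For any primitive $T\subset I_\ell$ we put
\[T^\sharp:=\big((T\otimes\Q)\cap I_\ell^\vee\big)(n)\ \simeq\ (T\cap nI_\ell^\vee)(1/n).\]
This is a primitive sublattice of $I_\ell^\vee(n)$. The same operation applied to $T^\sharp\subset I_\ell^\vee(n)$ gives back $T\subset I_\ell$.

\begin{corollary}\label{cor:sharp}
We have $\pi^*\NS(Y)=\NS(X)^{\sigma^*}$, $\pi_*\NS(X)=M^\perp\cap\NS(Y)$, $\rho(X)=\rho(Y)$ and $T_\ell(Y)\simeq T_\ell(X)^\sharp$.
\end{corollary}
\begin{proof}
The kernels of $\pi^*$ and $\pi_*$ are spanned by $M$ and $\Omega$, which have the same rank. So, by \eqref{eq:push} and primitivity, a class belongs to $\NS\otimes\Z_\ell$ if and only if its image does. All the claims now follow from Theorem \ref{thm:maps}.
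\end{proof}

\section{Families of K3 surfaces with a K3 quotient}\label{sec:families}

To show that Theorem B is sharp we need admissible pairs with prescribed lattices. Over $\C$ they come from the period map. In positive characteristic we first construct the surface and then the automorphism.

\subsection{Ordinary K3 surfaces with a given N\'eron--Severi group}

\begin{lemma}\label{lem:ordinary}
Let $T\subset\Lambda$ be primitive of signature $(2,20-\rho)$, and let $T\otimes\Z_p$ contain $U$. Then there is an ordinary K3 surface in characteristic $p$ with N\'eron--Severi group $N:=T^\perp$.
\end{lemma}
\begin{proof}
Assume first $\rho=20$. By \cite{SM}, $T$ is the transcendental lattice of a product of two elliptic curves with complex multiplication by $\Q(\sqrt{-\det T})$. Their invariants $j_1,j_2$ are algebraic integers. Put $J_i=j_i/1728$. By \cite{In}, see also \cite{Sh}, the K3 surface
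\begin{equation}\label{eq:inose}
y^2=x^3-3\lambda t^4x+t^5(t^2-2\mu t+1),\qquad \lambda^3=J_1J_2,\quad\mu^2=(1-J_1)(1-J_2),
\end{equation}
has transcendental lattice $T$. If $p\geq5$, this equation is integral at a place over $p$.

Let $p\in\{2,3\}$. The prime $p$ splits in $\Q(\sqrt{-\det T})$, so the two curves have ordinary reduction and $j_1,j_2$ are units at $p$. By Hensel's lemma there are a unit $c$ and an integral $a$ with
\[c^2=\frac1{j_1j_2},\qquad a+432a^2=-\frac1{j_1}-\frac1{j_2}+\frac{1728}{j_1j_2}.\]
We use the model $y^2+txy=x^3+t^5(ct^2+at+c)$. In characteristic zero, completing the square and the cube turns it into \eqref{eq:inose}, with $\lambda^3=(1728c)^{-2}$ and $\mu^2=(1+864a)^2(1728c)^{-2}$. Its discriminant modulo $p$ is $-t^{11}(ct^2+at+c)$.

In all cases the discriminant of the reduction vanishes to order at most 11 everywhere. So the reduction is a K3 surface with rational double points. By simultaneous resolution \cite{A2}, its minimal resolution $X_0$ is a specialization of \eqref{eq:inose}. Hence $N\subset\NS(X_0)$. This inclusion is primitive: at $\ell\neq p$ by smooth base change, and at $p$ because $N\otimes\Z_p\simeq U^{10}$.

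Suppose that $X_0$ is supersingular, so that $\rho(X_0)=22$. Then $\NS(X_0)\otimes\Q_\ell$ is a sum of hyperbolic planes for all $\ell\neq p$. So $-\det\NS(X_0)$ is a rational square. As $\NS(X_0)\otimes\Q_p$ contains $U^{10}$, it is also a sum of hyperbolic planes. The signature is then divisible by 8, but it equals $-20$. Thus $X_0$ has finite height, and $\rho\leq22-2h$ gives $h=1$ and $\NS(X_0)=N$.

Let now $\rho$ be arbitrary. The positive planes in $T\otimes\mathbb R$ which are orthogonal to no $(-2)$-vector of $T$ form a non empty open set. By weak approximation this set contains a primitive $T_0\subset T$ with $T_0\otimes\Z_p\simeq U$. Let $X_0$ be ordinary with $\NS(X_0)=T_0^\perp\supset N$. No $(-2)$-class is orthogonal to $N$, so after applying reflections $N$ contains an ample class.

The moduli stack of $N$-polarized K3 surfaces over $\overline{\mathbb F}_p$ is smooth of dimension $20-\rk N$ at every point of finite height where $N$ is primitive. Indeed each line bundle imposes one equation on the deformation space \cite{De}, and these equations have independent differentials by Lemma \ref{lem:Hp}. Let $X$ be the geometric generic point of the component through $X_0$. It is ordinary, and $N\subset N':=\NS(X)\subset\NS(X_0)$. The stack for $N'$ dominates this component near $X$, so $20-\rk N'\geq20-\rk N$. As $N$ is primitive, $N'=N$.
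\end{proof}

\subsection{Admissible pairs with given lattices}

\begin{proposition}\label{prop:existence}
Let $T\subset L_n$ be primitive of signature $(2,20-\rho)$. If $p>0$, let a sublattice $U\subset T\otimes\Z_p$ be given. Then there is an admissible pair of order $n$ and Picard number $\rho$ in characteristic $p$, ordinary if $p>0$, with the following property. For $\ell\neq p$ the inclusion $T_\ell(X)\subset I_\ell$ is isomorphic to $T\otimes\Z_\ell\subset L_n\otimes\Z_\ell$. For $\ell=p$ it is isomorphic to the inclusion of the orthogonal complements of $U$ in these two lattices.
\end{proposition}
\begin{proof}
Let $g$ be the isometry of $\Lambda$ induced by a complex symplectic automorphism of order $n$, and let $N=T^\perp\subset\Lambda$. Then $g$ preserves $N$ and is trivial on $N^\vee/N$. Take $X$ with $\NS(X)=N$, by the surjectivity of the period map or by Lemma \ref{lem:ordinary}. No $(-2)$-class is orthogonal to $N^g$, so we can choose the marking in such a way that $g$ fixes an ample class.

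If $p=0$, the Torelli theorem gives a symplectic automorphism inducing $g$. If $p>0$, lift $X$ over $W$ together with $\Pic(X)$; this is possible by Lemma \ref{lem:Hp}, see \cite[Corollary 4.2]{LM}. The geometric generic fiber has a symplectic automorphism inducing $g$. It preserves a relatively ample class, so it specializes to an automorphism $\sigma$ of $X$, by \cite[Theorem 2]{MM}. The rank of $1-\sigma^*$ is the same on $H^2$ and on $N$. So $\sigma^*$ is trivial on $D$, and $(X,\sigma)$ is admissible by Proposition \ref{prop:height}(b).

By (L1), the marking extends to an isometry of $H_\ell(X)$ with $\Lambda\otimes\Z_\ell$ if $\ell\neq p$, and with $U^\perp\subset\Lambda\otimes\Z_p$ if $\ell=p$. Taking the orthogonal complements of $N$ and of $\Omega$ gives the last claim.
\end{proof}

If $p>0$ and $(n,p)\neq(7,7),(8,2)$, then $L_n\otimes\Z_p$ contains $U$. For $p\mid n$ this is visible in the table, and otherwise the lattice is unimodular of rank at least 4. By weak approximation a lattice $T$ as above exists for each $\rho_n\leq\rho\leq20$. With Theorem \ref{thm:action}, this proves the first assertion of Theorem B.

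\section{Relations between the N\'eron--Severi groups of $X$ and of $Y$}\label{sec:relations}

In this section we prove parts (1) and (2) of Theorem B. By Corollary \ref{cor:sharp}, the question is whether the isometry classes of $T$ and $T^\sharp$ determine each other.

\subsection{Reduction to the primes dividing $n$}

\begin{lemma}\label{lem:reduction}
Let $(X,\sigma)$ be admissible with $\rho\leq20$, and fix $n$, $p$ and, if $p\mid n$, the height. The lattices $\NS(X)$ and $\NS(Y)$ are unique in their genera. For $\ell\nmid n$, the lattices $\NS(X)\otimes\Z_\ell$ and $\NS(Y)\otimes\Z_\ell$ determine each other. For $\ell\mid n$, they determine and are determined by $T_\ell(X)$ and $T_\ell(X)^\sharp$ respectively.
\end{lemma}
\begin{proof}
Both lattices have length at most $22-\rho$, so (L2) applies if $\rho\geq12$. Otherwise $n=2$. Then $\Omega=E_8(2)$ and $M$ have rank 8 and are unimodular at the odd primes, and $M$ has length at most 6 by Theorem \ref{thm:maps}. So the length is at most $\rho-2$, except possibly for $\NS(X)$ at 2. In that case all the intersection numbers are even, $E_8(2)$ is an orthogonal summand, and (L2) applies again.

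Let $\ell\nmid n$. Put $T=T_\ell(X)$ if $\ell\neq p$, and $T=T_p(X)\oplus U^h$ if $\ell=p$. The two localizations are the orthogonal complements of $T$ and of $T(n)$ in $\Lambda\otimes\Z_\ell$. So the second assertion follows from (L1), and so does the third.
\end{proof}

From now on $\ell\mid n$, $I=I_\ell$ and $P=I^\vee(n)$. We have $O(I)=O(P)$. The discriminant group of $P$ is
\[A=I/nI^\vee,\qquad\text{with the form }q(z)=z^2/n\bmod 2\Z_\ell.\]
In every case $P$ has a summand $U$; for $n=2$ recall that $E_8\otimes\Z_2\simeq U^4$.

\begin{lemma}\label{lem:anisotropic}
If $n\in\{7,8\}$ or $(n,p)\in\{(3,3),(4,2),(5,5)\}$, then for every primitive $T\subset I$
\[T^\sharp\simeq\{z\in T\mid z^2\in2n\Z_\ell\}(1/n).\]
If $n=p=5$ or $(n,p,h)=(2,2,3)$, then $T^\sharp\simeq T(1/n)$.
\end{lemma}
\begin{proof}
In the last two cases $A=0$. For the first formula it suffices to see that $q$ vanishes only at $0$. For $n=7$ it is a non degenerate form on $\Z/7\Z$. For $n=8$ it is $(a^2+2b^2)/4$ on $\Z/4\Z\times\Z/2\Z$. For $(n,p)=(3,3)$ it is $-2(a^2+b^2)/3$ on $(\Z/3\Z)^2$. For $(n,p)=(4,2)$ it is $-(a^2+b^2)/2$ on $(\Z/2\Z)^2$.
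\end{proof}

\subsection{The minimal Picard number}
We need the local form of Eichler's criterion. We write $u_1,u_2$ for the standard basis of $U$, and $w_1,w_2$ for the one of $U(n)$.

\begin{lemma}\label{lem:eichler}
Let $K=U\oplus K_1$ be a $\Z_\ell$-lattice. Two primitive vectors of $K^\vee$ with the same square and the same class in $K^\vee/K$ lie in the same orbit of $O(K)$.
\end{lemma}
\begin{proof}
Write $z=z_1u_1+z_2u_2+\kappa$ with $\kappa\in K_1^\vee$. For $a\in K_1$ consider the isometry
\[t_a(z_1,z_2,\kappa)=(z_1-\kappa\cdot a-z_2a^2/2,\ z_2,\ \kappa+z_2a).\]
If neither $z_i$ is a unit, then $\kappa$ is primitive, and a suitable $t_a$ makes $z_1$ a unit. Using $O(U)$ we can then assume $z_2=1$. Now the $t_a$ move $\kappa$ to any representative of its class, and $z_1$ is determined by $z^2$.
\end{proof}

\begin{proposition}\label{prop:corank}
Let $T_1,T_2\subset I$ be primitive of corank one. If $T_1\simeq T_2$ or $T_1^\sharp\simeq T_2^\sharp$, then an isometry of $I$ maps $T_1$ to $T_2$. In particular the two conditions are equivalent.
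\end{proposition}
\begin{proof}
Let $T=v^\perp$, with $v\in I$ primitive and $v\cdot I=\delta\Z_\ell$. Up to squares of units,
\begin{equation}\label{eq:det}
\det T=\det I\cdot v^2/\delta^2,\qquad\det T^\sharp=\det P\cdot v^2/n.
\end{equation}
By Lemma \ref{lem:eichler} applied to $P$, the orbit of $v$ is determined by $v^2$ and by the orbit of $[v]\in A$. We may multiply $v$ by a unit. So it suffices to recover $v^2$ up to squares of units and then, with $v^2$ fixed, the orbit of $[v]$.

\emph{The case $\ell^2\nmid n$.} Here $I=I_0\oplus I_1(\ell)$ with $I_0,I_1$ even and unimodular, and $A=I_0/\ell I_0$. If $[v]\neq0$, then $\delta=1$ and the image of $T$ in $A$ lies in a hyperplane. If $[v]=0$, then $\delta=\ell$ and the component of $v$ in $I_1(\ell)$ is primitive, so $T$ maps onto $A$. Hence $[v]=0$ if and only if the bilinear form of $T$ has rank $\rk I_0$ modulo $\ell$. The same argument in $P$ shows that $[v]\neq0$ if and only if the form of $T^\sharp$ has rank $\rk I_1$ modulo $\ell$. So each of $T,T^\sharp$ determines whether $[v]=0$, and then $v^2$ by \eqref{eq:det}. By Witt's theorem and Hensel's lemma, $O(I_0)$ is transitive on the non zero elements of $A$ with a given value of $q$.

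\emph{The cases $n=8$ and $(n,p)=(4,2)$.} By Lemma \ref{lem:anisotropic}, $T$ determines $T^\sharp$, which determines $v^2$. The formulas for $q$ in that lemma show that $q([v])$ determines $[v]$ up to sign if $n=8$, and up to exchanging the two summands $\langle-2\rangle$ if $n=4$.

\emph{The case $n=4$, $p\neq2$.} Let $x,y$ generate the summands $\langle-2\rangle$. The group $A$ is generated by $u_1,u_2$ of order 4 and $x,y$ of order 2. If $[v]$ has order 4, then $\delta=1$, and Lemma \ref{lem:eichler} applied to $I$ brings $v$ to the form $u_1+du_2$. Otherwise we use $t_x$, $t_y$ and the exchanges $u_1\leftrightarrow u_2$, $x\leftrightarrow y$. Since $t_x(u_2)=u_1+u_2+x$ and $t_x(x)=x+2u_1$, they bring $[v]$ to one of $0$, $2u_1$, $x$, $x+y$, $x+y+2u_1+2u_2$.

Putting $w=w_1+dw_2$ with $d\in\Z_2$, we obtain six normal forms, which match the families in \cite{P1}. The table gives the ranks of the Jordan components of scale 1 and 2 of the orthogonal complements.
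\[
\begin{array}{l|c|c|c}
v&\delta&T&T^\sharp\\ \hline
u_1+du_2&1&(0,2)\text{ or }(0,3)&(4,2)\\
w&4&(2,2)&(2,2)\text{ or }(2,3)\\
2u_1+w&2&(0,4)&(2,4)\\
x+w&2&(2,1)&(4,1)\\
x+y+w&2&(2,0)&(4,0)\\
x+y+2u_1+2u_2+w&2&(2,0)&(4,0)
\end{array}
\]
To check it, use the basis of the vectors $z-\frac{z\cdot v}{z_0\cdot v}z_0$, where $z\neq z_0$ runs over the standard basis of $I$, resp.\ $I^\vee$. For $T$ take $z_0=u_2,w_2,u_2,x,x,x$ in the six rows. For $T^\sharp$ take $z_0=u_2$ in the first row and $z_0=w_2/4$ in the others.

So each of $T,T^\sharp$ determines $\delta$ and $v^2$, and it remains to separate the last two rows. There is no component of scale 2 in these rows, so the Arf invariant of $z^2/2$ modulo 2 is defined. The unimodular component of $T$ is spanned by $u_1,u_2$ in the fifth row and by $u_1+x,u_2+x$ in the sixth. The Arf invariants are 0 and 1. In both rows the unimodular component of $T^\sharp$ is the sum of $U$ and of the span of $x/2+w_2/4$ and $(w_1-dw_2)/4$. The latter has matrix $\left[\begin{smallmatrix}-2&1\\1&-2d\end{smallmatrix}\right]$, so the Arf invariant is $d$ modulo 2. As $v^2=8d-4$ in the fifth row and $v^2=8d+4$ in the sixth, this invariant separates the rows once $v^2$ is fixed.
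\end{proof}

\subsection{Higher Picard numbers}

\begin{lemma}\label{lem:failure}
Let $1\leq t\leq\rk I-2$.

{\rm(a)} If $I=U\oplus U(n)\oplus K$, there are primitive $T_1,T_2\subset I$ of rank $t$ with $T_1\simeq T_2$ and $T_1^\sharp\not\simeq T_2^\sharp$.

{\rm(b)} If $I$ is as in {\rm(a)}, or if $P=U\oplus\langle2c\rangle\oplus K$ with $\ell\mid2c$, there are primitive $T_1,T_2\subset I$ of rank $t$ with $T_1^\sharp\simeq T_2^\sharp$ and $T_1\not\simeq T_2$.
\end{lemma}
\begin{proof}
(a) For $t=1$ take the spans of $u_1+nu_2$ and of $w_1+w_2$. Both are $\langle2n\rangle$, and they give $\langle2n^2\rangle$ and $\langle2\rangle$. For $t\geq2$ choose a primitive $K_0\subset K$ of rank $t-2$ and put
\[T_1=\langle u_1+nu_2,\ w_1+\ell w_2\rangle\oplus K_0,\qquad T_2=\langle u_1+n\ell u_2,\ w_1+w_2\rangle\oplus K_0.\]
Both are isometric to $\langle2n\rangle\oplus\langle2n\ell\rangle\oplus K_0$. The lattices
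\[T_1^\sharp=\langle2n^2\rangle\oplus\langle2\ell\rangle\oplus K_0^\sharp,\qquad T_2^\sharp=\langle2n^2\ell\rangle\oplus\langle2\rangle\oplus K_0^\sharp\]
have non isomorphic discriminant groups.

(b) In the first case apply (a) to $P$. In the second, let $x$ generate $\langle2c\rangle$ and let $K_0\subset K$ be primitive of rank $t-1$. Take $T_1^\sharp=\langle x\rangle\oplus K_0$ and $T_2^\sharp=\langle u_1+cu_2\rangle\oplus K_0$. Then $T_1=\langle n/2c\rangle\oplus K_0^\sharp$ and $T_2=\langle2cn\rangle\oplus K_0^\sharp$, and the ratio of their determinants is not a unit.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first prove that the conditions are sufficient. By Lemma \ref{lem:reduction} we only have to compare $T_\ell(X)$ and $T_\ell(X)^\sharp$ for $\ell\mid n$. If $\rho=\rho_n$, then $T_\ell(X)$ has corank one in $I_\ell$ and Proposition \ref{prop:corank} applies. If $n$ is a power of $p$ and $\rho=20$, then $T_p(X)=0$. The other cases are covered by Lemma \ref{lem:anisotropic}.

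For the necessity let $\rho>\rho_n$, and take $h=1$ if $p>0$. Put $t=22-\rho$ if $\ell\neq p$ and $t=20-\rho$ if $\ell=p$. Then $t\leq\rk I_\ell-2$.

If the conditions of (1) fail, then either $n\leq6$ has a prime divisor $\ell\neq p$, or $n=p=\ell=2$ and $\rho\leq19$. In both cases $t\geq1$ and $U\oplus U(n)$ is a summand of $I_\ell$, so both parts of Lemma \ref{lem:failure} apply. The conditions of (2) fail in these cases and in the following ones: $n\in\{7,8\}$ with $\rho=20$, and $(n,p)\in\{(3,3),(4,2)\}$ with $\rho\leq19$. Here $t\geq1$ and the table shows that $P$ has the second form in Lemma \ref{lem:failure}(b).

It remains to realize the lattices $T_1,T_2$ of that lemma by two pairs which agree at all the other primes. If $\ell=p$, add a summand $U$ to $T_1$, $T_2$ and $I_p$. So in all cases $T_i\subset L_n\otimes\Z_\ell$ has rank $22-\rho$, and $T_1\otimes\Q\simeq T_2\otimes\Q$.

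The orbits of $O(L_n\otimes\Z_\ell)$ on the non degenerate subspaces are open in the Grassmannian. By weak approximation there is a subspace $V\subset L_n\otimes\Q$ of signature $(2,20-\rho)$ such that $(V\cap L_n)\otimes\Z_\ell$ is in the orbit of $T_1$. If $0<p\neq\ell$, we also require that $(V\cap L_n)\otimes\Z_p$ contains $U$. By Witt's theorem there is $\gamma\in O(L_n\otimes\Q_\ell)$ with $\gamma(T_2\otimes\Q)=V\otimes\Q_\ell$. Let $L'\subset L_n\otimes\Q$ be the lattice which equals $\gamma(L_n\otimes\Z_\ell)$ at $\ell$ and $L_n$ at the other primes. By (L2), $L'\simeq L_n$.

Apply Proposition \ref{prop:existence} to $V\cap L_n\subset L_n$ and to $V\cap L'\subset L'$. If $p>0$, use the added copies of $U$ when $\ell=p$, and the same copy of $U$ for both otherwise. The two admissible pairs have the original $T_1,T_2$ at $\ell$ and isomorphic data at all other primes. Lemma \ref{lem:reduction} concludes the proof.
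\end{proof}

The counterexamples in positive characteristic are ordinary. For $(n,p,h)=(2,2,3)$, Lemma \ref{lem:anisotropic} shows that $\NS(X)$ and $\NS(Y)$ determine each other for every $\rho$.

\section{Examples}\label{sec:examples}

\subsection{Automorphisms of prime order}
Let $n$ be prime and $\rho=\rho_n$. We denote by $(\cdot)'$ an overlattice of index $n$ in which both summands are primitive.

\begin{proposition}
In every characteristic, exactly one of the following holds:
\begin{itemize}
\item $\NS(X)=\langle2d\rangle\oplus\Omega$ and $\NS(Y)=(\langle2nd\rangle\oplus M)'$;
\item $\NS(X)=(\langle2ne\rangle\oplus\Omega)'$ and $\NS(Y)=\langle2e\rangle\oplus M$.
\end{itemize}
If $n=p=3$, then $M=E_6^2$, and the values which occur are all $d>0$ prime to $3$ and all $e>0$.
\end{proposition}
\begin{proof}
Let $v$ generate $\NS(X)^{\sigma^*}$ and let $H$ generate $M^\perp\cap\NS(Y)$. By Corollary \ref{cor:sharp}, $\pi^*H$ generates $(\sum_g g^*)\NS(X)$. So $\pi^*H=\pm nv$ if $\NS(X)=\Z v\oplus\Omega$, and $\pi^*H=\pm v$ otherwise. Now $nH^2=(\pi^*H)^2$, and the index of $\Z H\oplus M$ in $\NS(Y)$ is the index of $\Z\pi^*H$ in $\pi^*\NS(Y)=\Z v$. This gives the two cases.

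If $n=p=3$, the quotient has two singularities of type $E_6$ by \cite[Section 7]{Ma1}, and $E_6^2$ has no proper even overlattice. In the first case $v\notin3I_3^\vee$, so $3\nmid d$ by the proof of Lemma \ref{lem:anisotropic}. All the stated values are obtained from Proposition \ref{prop:existence} with $T=v^\perp$, where $v=w_1+mw_2+r$, $m\geq1$, and $r\in A_2^2$ has square $0$, $-2$ or $-4$.
\end{proof}

For $n=3$ and $k=\C$ these are the formulas of \cite{GP}, where $M$ has discriminant $3^4$. In characteristic 3 it has discriminant $3^2$. In this characteristic Lemma \ref{lem:anisotropic} also gives the rule for arbitrary $\rho$: if $T_3(X)=S_0\oplus S_1(3)$ with $S_0$ unimodular, then $T_3(Y)\simeq S_0(3)\oplus S_1$, while $T_\ell(Y)\simeq T_\ell(X)(3)$ for $\ell\neq3$.

\subsection{The case $\rho=22$}

\begin{proposition}
If $(X,\sigma)$ is admissible and $X$ is supersingular, then $\NS(X)\simeq\NS(Y)$.
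\end{proposition}
\begin{proof}
By Proposition \ref{prop:height}, $Y$ is supersingular and $p\nmid n$. The lattice $\NS(X)$ is determined by $p$ and by the Artin invariant \cite{RS}. The latter is the length of the image of $H^2_{\cris}(X/W)\to H^2(X,W\cO_X)$, see \cite[II.7.2]{Il}. By averaging, this is also the image of $H^2_{\cris}(X/W)^{\sigma^*}=\pi^*H^2_{\cris}(Y/W)$. By \eqref{eq:trace}, $\pi^*$ is bijective on $H^2(W\cO)$. So the two Artin invariants agree.
\end{proof}

\subsection{A non cyclic group}

\begin{proposition}
There is a complex projective K3 surface $X$ with two isomorphic symplectic groups $G_1,G_2$ of order $16$, such that $\rho(X)=18$ is minimal for these groups and the resolutions $Y_j$ of $X/G_j$ satisfy $\NS(Y_1)\not\simeq\NS(Y_2)$.
\end{proposition}
\begin{proof}
Let $Q\subset SL_2(\C)$ be the quaternion group generated by $\operatorname{diag}(i,-i)$ and $(x,y)\mapsto(y,-x)$. The form $f=x^4+2\sqrt{-3}\,x^2y^2+y^4$ is invariant under $Q$, and invariant up to scalars under the binary tetrahedral group. The group $\Gamma=(Q\times Q)/\langle(-1,-1)\rangle$ acts faithfully and symplectically on the quartic
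\[X_0:\ f(x_0,x_1)+f(x_2,x_3)=0,\]
which appears in \cite{Mu}. Let $C_1\neq C_2$ be subgroups of order 4 of $Q$, and let $G_j\subset\Gamma$ be the image of $Q\times C_j$. A suitably scaled element of the binary tetrahedral group, acting on $x_2,x_3$, conjugates $G_1$ to $G_2$ in $\operatorname{Aut}(X_0)$. So their exceptional lattices $M_j$ are isometric, and they remain so under equivariant deformation.

Symplectic automorphisms of order 2 and 4 have trace 6 and 2 on $H^2$. The group $\Gamma$ has 19 and 12 elements of these orders, and $G_j$ has 7 and 8. So the three invariant lattices have rank 5 and coincide. Call this lattice $L$.

For a subgroup $G\subset\Gamma$ with resolved quotient $Y$, the spectral sequence of $X^\circ\to Y^\circ$ gives the exact sequence
\[H^2(Y,\Z)\xrightarrow{\pi^*}H^2(X_0,\Z)^G\xrightarrow{\partial_G}H^3(G,\Z)\to0,\]
as in \cite{W}. Indeed $H^1(X^\circ,\Z)=0$, the restriction $H^2(Y,\Z)\to H^2(Y^\circ,\Z)$ is onto, and $H^3(Y^\circ,\Z)$ is torsion free. On $L$, the map $\partial_G$ is $\partial_\Gamma$ followed by restriction.

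Let $\chi:Q\to\Z/2\Z$ have kernel $C_1$. Let $\alpha\in H^2(\Gamma,\C^*)=H^3(\Gamma,\Z)$ be the class of the cocycle
\[((a,b),(a',b'))\mapsto(-1)^{\chi(a)\chi(b')}.\]
It is trivial on $G_1$. If $c$ generates $C_2$, the cocycle is not symmetric on the commuting elements $(c,1),(1,c)$ of $G_2$. So $\alpha$ is non trivial on $G_2$.

Choose $z\in L$ with $\partial_\Gamma z=\alpha$. After adding a large multiple of 32 times the hyperplane class, the direction of $z$ is arbitrarily close to the one of that class. By the local Torelli theorem there is a small $\Gamma$-equivariant deformation $X$ of $X_0$ with $\NS(X)\cap L=\Z v$ and $z=mv$. As $v^2>0$, the surface $X$ is projective. Its Picard number is $17+1$, the least possible.

We have $\pi_j^*\NS(Y_j)=\Z m_jv$, where $m_j$ is the order of $\partial_{G_j}v$. By construction $m_1\mid m$ and $m_2\nmid m$, so $m_1\neq m_2$. The projection of $\NS(Y_j)$ orthogonal to $M_j$ is generated by a vector of square $m_j^2v^2/16$. Hence
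\[|\det\NS(Y_j)|=|\det M_j|\cdot m_j^2v^2/16,\]
and the two determinants are different.
\end{proof}

\begin{thebibliography}{KMP}
\bibitem[A1]{A1} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
\bibitem[A2]{A2} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974).
\bibitem[AM]{AM} M. Artin, B. Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).
\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[De]{De} P. Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868 (1981).
\bibitem[DK]{DK} I. Dolgachev, J. Keum, \emph{Wild $p$-cyclic actions on K3 surfaces}, J. Algebraic Geom. 10 (2001).
\bibitem[G]{G} A. Garbagnati, \emph{Specializations of symplectic and van Geemen--Sarti involutions on K3 surfaces}, arXiv:2603.00367.
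\bibitem[GP]{GP} A. Garbagnati, Y. Prieto Monta\~nez, \emph{Order 3 symplectic automorphisms on K3 surfaces}, arXiv:2102.01207.
\bibitem[GS1]{GS1} A. Garbagnati, A. Sarti, \emph{Projective models of K3 surfaces with an even set}, Adv. Geom. 8 (2008).
\bibitem[GS2]{GS2} A. Garbagnati, A. Sarti, \emph{Symplectic automorphisms of prime order on K3 surfaces}, J. Algebra 318 (2007).
\bibitem[GS3]{GS3} A. Garbagnati, A. Sarti, \emph{Elliptic fibrations and symplectic automorphisms on K3 surfaces}, Comm. Algebra 37 (2009).
\bibitem[vGS]{vGS} B. van Geemen, A. Sarti, \emph{Nikulin involutions on K3 surfaces}, Math. Z. 255 (2007).
\bibitem[Ha]{Ha} K. Hashimoto, \emph{Finite symplectic actions on the K3 lattice}, Nagoya Math. J. 206 (2012).
\bibitem[Il]{Il} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem[In]{In} H. Inose, \emph{Defining equations of singular K3 surfaces and a notion of isogeny}, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977).
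\bibitem[IIK]{IIK} K. Ito, T. Ito, T. Koshikawa, \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021).
\bibitem[J]{J} J. Jang, \emph{A lifting of an automorphism of a K3 surface over odd characteristic}, arXiv:1407.5708.
\bibitem[KM]{KM} N. Katz, W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).
\bibitem[Ke]{Ke} J. Keum, \emph{Orders of automorphisms of K3 surfaces}, Adv. Math. 303 (2016).
\bibitem[KMP]{KMP} W. Kim, K. Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016).
\bibitem[LM]{LM} M. Lieblich, D. Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. 25 (2018).
\bibitem[MP]{MP} K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).
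\bibitem[Ma1]{Ma1} Y. Matsumoto, \emph{$\mu_p$- and $\alpha_p$-actions on K3 surfaces in characteristic $p$}, arXiv:1812.03466.
\bibitem[Ma2]{Ma2} Y. Matsumoto, \emph{Inseparable maps on $W_n$-valued local cohomology groups of non-taut rational double point singularities and the height of K3 surfaces}, arXiv:1907.04686.
\bibitem[MM]{MM} T. Matsusaka, D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).
\bibitem[Mo]{Mo} D. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).
\bibitem[Mu]{Mu} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).
\bibitem[N1]{N1} V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980).
\bibitem[N2]{N2} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
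\bibitem[P1]{P1} B. Piroddi, \emph{K3 surfaces with a symplectic automorphism of order 4}, arXiv:2208.01962.
\bibitem[P2]{P2} B. Piroddi, \emph{K3 surfaces with a symplectic action of $(\Z/2\Z)^2$}, arXiv:2408.00643.
\bibitem[RS]{RS} A. Rudakov, I. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. 22 (1983).
\bibitem[Sh]{Sh} T. Shioda, \emph{Kummer sandwich theorem of certain elliptic K3 surfaces}, Proc. Japan Acad. Ser. A 82 (2006).
\bibitem[SM]{SM} T. Shioda, N. Mitani, \emph{Singular abelian surfaces and binary quadratic forms}, Lecture Notes in Math. 412 (1974).
\bibitem[W]{W} U. Whitcher, \emph{Symplectic automorphisms and the Picard group of a K3 surface}, Comm. Algebra 39 (2011).
\end{thebibliography}
\end{document}
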